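\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\square$\bigskip}

\begin{document}

\title{A short proof of the spectral bound for $C_{4}$-free graphs of given size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov proved that a graph with $m\geq9$ edges and spectral radius greater
than $\sqrt{m}$ contains a $4$-cycle.

We deduce this theorem from one identity and one termwise estimate, both taken
at a single vertex. The same calculation identifies the extremal graphs and
extends to $K_{2,k+1}$.\medskip

\textbf{Keywords: }\textit{spectral radius; 4-cycles; graphs of given size;
Perron vector.}

\textbf{AMS classification: }05C50, 05C35.
\end{abstract}

Write $\mu(G)$ for the largest eigenvalue of the adjacency matrix of a graph
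$G$. Which subgraphs must appear when $G$ has $m$ edges and $\mu(G)>\sqrt{m}$?
A triangle must, by a result of Nosal \cite{Nos70}. Our aim is to give a short
proof of the companion result of Nikiforov \cite{Nik09}:

\begin{theorem}
\label{th1}Every graph $G$ with $m\geq9$ edges and $\mu(G)>\sqrt{m}$ contains
a $4$-cycle.
\end{theorem}

Stars show that $\sqrt{m}$ cannot be lowered. Neither can the number $9$. Let
$S_{n,k}$ denote a star on $n$ vertices together with $k$ disjoint edges
joining its leaves; then $S_{m,1}$ is a counterexample for each
$4\leq m\leq8$, as observed in \cite{Nik09} and checked below.

The proof in \cite{Nik09} moves edges in an extremal graph, uses induction on
$m$, and treats several small values of $m$ separately. Zhai, Lin and Shu
\cite{ZLS21} proved a more general theorem by analyzing an extremal graph,
with different arguments for $m\leq12$ and $m\geq13$. Closest in method to
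this note is the work of Wang and Guo \cite{WaGu22} on graphs with
$\mu(G)\geq\sqrt{m-k}$, which yields Theorem \ref{th1} for $m\geq10$. They
estimate the entries of the Perron vector around a vertex where it is largest,
after dividing the non-neighbors of that vertex into classes.

The shortest earlier proof known to us goes through a recent theorem of Zhao,
You, Zeng and Zhang \cite{ZYZZ26}:\medskip

\emph{If $G$ has $m$ edges and $\mu(G)>\sqrt{m}$, then some edge of $G$ lies
in at least $\mu(G)/3$ triangles.}\medskip

Their argument, as presented by Li, Liu and Ning \cite{LLN26}, attaches two
edge counts to every vertex and averages both against the Perron vector. One
double count relates these averages to $\mu^{2}(G)-m$. Another compares them
by sorting all triangles according to how they meet a neighborhood.

The proof below needs no count of triangles and no averaging over
neighborhoods, and it has no extremal graph, induction or cases. Its starting
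point is standard and is taken from \cite{Nik09,ZLS21,WaGu22}: apply the
eigenvalue equation twice at a vertex of largest entry. The shortcut is to
write the outcome as two different sums and to bound one, term by term, by
means of the other; all non-neighbors are then handled at once by their
degrees.

The case of equality comes out of the same calculation.

\begin{theorem}
\label{th2}Let $G$ be a $C_{4}$-free graph with $m\geq9$ edges and no isolated
vertices. Then $\mu(G)=\sqrt{m}$ if and only if $G$ is a star or one of
$S_{9,1}$, $S_{8,2}$, $S_{7,3}$.
\end{theorem}

This description is also known. The preprint of \cite{Nik09} announces it
without proof, omitting $S_{8,2}$ and $S_{7,3}$; the full list follows from
\cite{ZLS21}, Theorem 1.3.

\subsection*{Proofs}

For a vertex $v$ and disjoint vertex sets $X$ and $Y$, we use the following
notation:

- $\Gamma(v)$ is the neighborhood of $v$, and $d(v)=|\Gamma(v)|$;

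- $d_{X}(v)$ is the number of neighbors of $v$ in $X$;

- $e(X)$ counts the edges inside $X$, and $e(X,Y)$ those between $X$ and
$Y$.\medskip

We rely only on the Perron--Frobenius theorem. For Theorem \ref{th1} it is
enough to know that $\mu=\mu(G)$ has a nonnegative eigenvector $\mathbf{x}$,
whether or not $G$ is connected. Thus
\begin{equation}
\mu x_{v}=\sum_{w\in\Gamma(v)}x_{w}\quad\text{for every vertex }v.
\label{eig}
\end{equation}

\subsubsection*{Proof of Theorem \ref{th1}}

It suffices to show that if $G$ is $C_{4}$-free and $\mu\geq3$, then
$\mu^{2}\leq m$.

Scale $\mathbf{x}$ so that its largest entry is $x_{u}=1$. Put $U=\Gamma(u)$
and $W=V(G)\setminus(U\cup\{u\})$. As $G$ has no $4$-cycle, $d_{U}(v)\leq1$
for all $v\neq u$. By (\ref{eig}), we have $\mu x_{v}-1\geq0$ for $v\in U$,
and $0\leq\mu x_{v}\leq d(v)$ for $v\in W$.

Let $s=\mu^{2}-|U|$. Applying (\ref{eig}) first at $u$ and then at its
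neighbors, we get
\begin{equation}
s=\sum_{v\in U}(\mu x_{v}-1)=\sum_{v\neq u}d_{U}(v)x_{v}\geq0. \label{id}
\end{equation}
Multiply the second sum by $\mu$ and subtract $2e(U)=\sum_{v\in U}d_{U}(v)$.
Comparing the result with the first sum gives
\begin{equation}
\mu s-2e(U)=\sum_{v\in U}d_{U}(v)(\mu x_{v}-1)+\sum_{v\in W}d_{U}(v)\,\mu
x_{v}\leq s+\sum_{v\in W}d(v). \label{est}
\end{equation}
The last sum equals $e(U,W)+2e(W)$. Since $\mu\geq3$, it follows that
\begin{equation}
2s\leq(\mu-1)s\leq2e(U)+e(U,W)+2e(W)\leq2(m-|U|), \label{fin}
\end{equation}
that is, $\mu^{2}\leq m$.\hfill$\square$

\subsubsection*{Proof of Theorem \ref{th2}}

Suppose that $\mu=\sqrt{m}\geq3$, and keep the above notation. Now $s=m-|U|$,
so equality holds throughout (\ref{fin}). If $s=0$, then every edge contains
$u$, and $G$ is a star.

If $s>0$, then the first equality in (\ref{fin}) gives $\mu=3$ and $m=9$, and
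the last gives $e(U,W)=0$. Hence $d_{U}(v)=0$ for all $v\in W$, and the middle
expression in (\ref{est}) is at most $s$. This means that $3s-2e(U)\leq s$, or
$m-|U|\leq e(U)$. Therefore no edge meets $W$, and so $W$ is empty. The edges
inside $U$ form a matching, say of size $k$, where $k=s\geq1$ and
$2k\leq|U|=9-k$. Thus $G=S_{10-k,k}$ with $1\leq k\leq3$.

Conversely, a star with $m$ edges has spectral radius $\sqrt{m}$. In
$S_{10-k,k}$, assign $1$ to the center, $1/2$ to the $2k$ vertices of degree
two, and $1/3$ to the $9-3k$ vertices of degree one. This is a positive
eigenvector with eigenvalue $3$, so $\mu(S_{10-k,k})=3$.\hfill$\square$

\subsection*{Concluding remarks}

Identity (\ref{id}) also shows why Theorem \ref{th1} fails for $4\leq m\leq8$.
The graph $S_{m,1}$ is then a proper subgraph of $S_{9,1}$, so its spectral
radius $\mu$ is less than $3$. If the center has entry $1$, the other two
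vertices of the triangle have entry $1/(\mu-1)$, whence
\[
\mu^{2}=m-1+\frac{2}{\mu-1}>m.
\]

In proving Theorem \ref{th1} we excluded only the $4$-cycles through $u$.
Hence, under its hypotheses, \emph{every vertex at which $\mathbf{x}$ is
largest lies on a $4$-cycle.}

Finally, the argument adapts to graphs in which two vertices may have up to
$k$ common neighbors.

\begin{theorem}
\label{th3}Let $k\geq1$ be an integer. Every graph $G$ with
$m\geq(2k+1)^{2}$ edges and $\mu(G)>\sqrt{m}$ contains $K_{2,k+1}$.
\end{theorem}

\begin{proof}
Let $G$ be $K_{2,k+1}$-free with $\mu\geq2k+1$; we show that $\mu^{2}\leq m$.
Define $u,U,W,s$ as before, so that $d_{U}(v)\leq k$ for all $v\neq u$. By
(\ref{id}), $s=p+q$, where
\[
p=\sum_{v\in U}d_{U}(v)x_{v}\leq2e(U),\qquad q=\sum_{v\in W}d_{U}(v)x_{v}\leq
e(U,W).
\]
Estimating the two middle sums in (\ref{est}) separately, we find that
\[
\mu p-2e(U)\leq k(p+q),\qquad\mu q\leq k\left(e(U,W)+2e(W)\right).
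\]
Since $\mu\geq2k+1$, these inequalities imply
\[
(k+1)p-kq\leq2e(U),\qquad2q\leq e(U,W)+2e(W).
\]
Add $(k-1)p\leq2(k-1)e(U)$ to the first and divide by $k$; add $q\leq e(U,W)$
to the second. We obtain
\[
2p-q\leq2e(U),\qquad3q\leq2e(U,W)+2e(W),
\]
and their sum is $2s\leq2(m-|U|)$, as required.
\end{proof}

For $k\geq2$, this conclusion was reached in \cite{ZLS21} under the condition
$m\geq16k^{2}$. Li, Liu and Zhang \cite{LLZ25} later showed that
$\mu(G)>\sqrt{m}$ forces a $K_{2,t}$ with $t\geq\sqrt{m}/2-O(1)$, and that the
factor $1/2$ is best possible. Theorem \ref{th3} is an explicit form of their
bound.

\end{document}
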